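# Matching on the Estimated Propensity Score: A Dimension Reduction-based Limit Theory without Discretization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matching on the propensity score is a standard way of estimating treatment effects. With a fixed number of matches, the existing limit theory for a fitted score requires matching with replacement and requires the fitted coefficients to be rounded to a grid. It therefore does not cover the estimators computed in practice. This paper removes both requirements. Nearest-neighbour matching with replacement is shown to be root-$n$ consistent and asymptotically normal when the index is fitted on the same sample. The same is proved for greedy and optimal matching without replacement when controls are plentiful at every score. All variances are explicit. The index may come from maximum likelihood or, with an unknown link, from sufficient dimension reduction. The proof rests on a plug-in principle for local statistics that needs no continuity in the index.

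## 1 Introduction

Propensity score matching replaces a comparison of units in $p$ dimensions by a comparison along one index. The index is rarely known, so inference requires the distribution of the estimator after the index has been fitted. Consider i.i.d. observations $O_i=(X_i,W_i,Y_i)$, $i\le n$, with covariates $X\in\mathbb R^p$, a binary treatment $W$ and an outcome $Y$, where
$$P(W=1\mid X)=F(X^\top\theta_0).\tag{1.1}$$

Rosenbaum and Rubin (1983) introduced the propensity score. Rosenbaum and Rubin (1985) matched on it greedily, and Rosenbaum (1989) developed optimal matching. For known matching variables, Abadie and Imbens (2006, 2012) obtained limit laws with and without replacement. Abadie and Spiess (2022) and Guo and Rothenhäusler (2023) studied inference after matching directly on covariates. Sävje (2022) showed that pair matching is in general inconsistent once the score exceeds $1/2$ with positive probability. Luo and Zhu (2020) proposed matching on directions found by sufficient dimension reduction.

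Two approaches are representative of the theory for a fitted score. The first, and the closest to this paper, is that of Abadie and Imbens (2016). They match with replacement and use a device of Le Cam in the form given by Andreou and Werker (2012). The maximum likelihood estimate is rounded to a grid of mesh $d/\sqrt n$; then $n\to\infty$, and afterwards $d\to0$. Yang and Zhang (2023) follow the same route. The second approach lets the number of matches diverge, as in He and Han (2024) and Kormos, van der Pas and van der Vaart (2023).

Neither approach gives the law of the usual estimator, which has one or a few matches and unrounded coefficients. To our knowledge this law has not been established. For greedy or optimal matching without replacement on a fitted score, we know of no limit theorem even after rounding.

A related idea appears in Zhu, Chen, Guo and Zhu (2015). They placed an estimated index inside a pairwise local smoothing statistic and showed that the statistic behaves as if there were only as many covariates as indices. Their analysis first solves the low-dimensional problem along a fixed index and then justifies substituting the estimate.

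A matching estimator is such a pairwise statistic, with a bandwidth of order $1/n$, and our analysis has two similar steps. Their substitution step expands a smooth kernel. Here the error of the index is about $\sqrt n$ bandwidths, so that expansion does not apply. The results are as follows.

1. The variance formula of Abadie and Imbens (2016) holds for the unrounded maximum likelihood estimate.
2. Greedy and optimal matching without replacement are asymptotically normal and have the same explicit variance.
3. The link $F$ may be unknown, with the index fitted by sliced inverse regression.
4. Asymptotically equivalent indices need not give asymptotically equivalent matching estimators. Thus result 1 does not follow from the rounded case by continuity.

Section 2 defines the estimators and states the plug-in principle. Section 3 gives the asymptotic results, Section 4 an example and Section 5 the limitations. Conditions and proofs are in the Appendix.

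## 2 Estimator construction

### 2.1 Basic construction

Put $\mu_w(x)=E(Y\mid X=x,W=w)$. Let $\chi(w)=1$ for the average treatment effect and $\chi(w)=w$ for the effect on the treated. The target is
$$\tau=\frac{E[\chi(W)\{\mu_1(X)-\mu_0(X)\}]}{E\chi(W)}.$$
Unconfoundedness gives $\tau$ its causal meaning but is not used in the proofs.

Fix $M\ge1$ and an increasing function $\Lambda$, such as $F$ or the identity. Unit $i$ has score $V_i(\theta)=\Lambda(X_i^\top\theta)$. Every unit with $\chi(W_i)=1$ receives a set $\mathcal J_i$ of $M$ units from the other group by one of three schemes.

- **(R) With replacement.** $\mathcal J_i$ consists of the $M$ nearest units.
- **(G) Greedy.** The treated units are visited in the order of their labels, or of increasing or decreasing score. Each takes the $M$ nearest unused controls.
- **(O) Optimal.** The treated units receive disjoint sets of controls that minimize the total absolute difference of scores.

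Schemes (G) and (O) are used with $\chi(w)=w$. Ties in (R) and (G) are broken by labels. Ties in (O) are broken by minimizing $\sum 2^j$ over the labels $j$ of the used controls.

Let $\omega_j(\theta)=M^{-1}\#\{i:j\in\mathcal J_i\}$, with all weights set to zero if there are too few units to match. The average matched difference is
$$\hat\tau(\theta)=\frac{\sum_j(2W_j-1)\{\chi(W_j)+\omega_j(\theta)\}Y_j}{\sum_j\chi(W_j)}.\tag{2.1}$$

### 2.2 A review on discretization

Write $\theta_h=\theta_0+h/\sqrt n$. For each fixed $h$, one can find the joint limit of $\hat\tau(\theta_h)$ and an estimate of $\theta_0$. A rounded estimate equals a nearby grid point $\theta_h$ with probability bounded away from zero, so one can condition on that event and sum over the grid.

Without rounding, the corresponding event has vanishing probability. Moreover, rounding typically moves a score past about $\sqrt n$ other scores, so the rounded and unrounded estimators use different matches.

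### 2.3 The estimation of the index

Let $\hat\theta$ solve
$$\sum_{i=1}^n\psi_i(\theta)=0,\qquad \psi_i(\theta)=X_i\,\ell(X_i^\top\theta,W_i).\tag{2.2}$$
Write $\psi=X\ell(X^\top\theta_0,W)$, $J=-E\{XX^\top\ell'(X^\top\theta_0,W)\}$ and $\hat h=\sqrt n(\hat\theta-\theta_0)$. Primes denote derivatives in the index.

Maximum likelihood has $\ell(u,w)=F'(u)\{w-F(u)\}/[F(u)\{1-F(u)\}]$. Least squares with an intercept has $\ell(u,w)=w-u$, and for binary $W$ its slope is the sliced inverse regression direction. Under the linearity condition, the population slope is a multiple of the true direction (Li and Duan, 1989). If the multiple is nonzero, (1.1) holds at the least squares limit $\theta_0$, and $F$ need not be known.

The next theorem justifies substituting $\hat\theta$ into a general statistic. Let $\mathcal G$ be generated by $(X_i,W_i)_{i\le n}$. For $n/2\le N\le n$, let $T_N(h)$ be a measurable function of $h$ and the first $N$ observations, which may also depend on $n$. Define
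$$d_{N,N'}(h)=\big(E[\{T_N(h)-T_{N'}(h)\}^2\mid\mathcal G]\big)^{1/2},\qquad \zeta_N=n^{-1/2}\sum_{i\le N}J^{-1}\psi_i(\theta_0).$$

**Theorem 2.1.** *Assume Conditions A1, A2 and A5 in the Appendix. Suppose that, for every $H<\infty$ and all large $n$, the following hold.*

- *(P1) $\sup_{|h|\le H}d_{n,n-m}(h)\to0$ in probability whenever $m\le n^{1/4}$.*
- *(P2) $E\,d_{N,N'}(h)^{4p}\le C_H\{(N-N')/n\}^p$ for $|h|\le H$ and $n/2\le N'<N\le n$.*
- *(P3) There are a vector $c$ and a centred Gaussian pair $(Z_1,Z_2)$ such that, for each $h$ and whenever $N/n\to t\in[1/2,1]$,*
$$(T_N(h),\zeta_N)\xrightarrow{d}(\sqrt t\,Z_1-t\,c^\top h,\ \sqrt t\,Z_2).$$

*Then $T_n(\hat h)\xrightarrow{d}Z_1-c^\top Z_2$.*

**Remark 2.1.** The hypotheses concern deletion of observations and never compare two values of $h$. Observations deleted from the statistic still enter $\hat h$, and they give it a bounded conditional density. Deleting them in blocks of doubling size balances this bound against (P2).

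## 3 Asymptotic properties

### 3.1 Limiting distribution

Let $U=X^\top\theta_0$, $\bar\mu_w(u)=E(Y\mid W=w,U=u)$ and $e=Y-\bar\mu_W(U)$. Below, $F$ and $F'$ are evaluated at $U$. The limiting mean and variance of the weight of a unit are
$$\rho=(1-W)\frac{F}{1-F}+\chi(0)W\frac{1-F}{F},\qquad
\nu=\begin{cases}\rho/M+\rho^2/(2M)&\text{under (R)},\\ \rho/M-\rho^2&\text{under (G) and (O)}.\end{cases}$$
Define also
$$\phi=\chi(W)\{\bar\mu_1(U)-\bar\mu_0(U)-\tau\}+(2W-1)\{\chi(W)+\rho\}e,$$
$$c=E\left[F'\left\{\frac{\operatorname{Cov}(X,\mu_0(X)\mid U)}{1-F}+\chi(0)\frac{\operatorname{Cov}(X,\mu_1(X)\mid U)}{F}\right\}\right].\tag{3.1}$$

**Theorem 3.1.** *Under Conditions A1–A5, for each of (R), (G) and (O),*
$$\sqrt n\{\hat\tau(\hat\theta)-\tau\}\xrightarrow{d}N(0,\sigma^2),\qquad
\sigma^2=\frac{E(\phi-c^\top J^{-1}\psi)^2+E(\nu e^2)}{\{E\chi(W)\}^2}.$$

The proof also shows that $\hat\tau(\theta_0)$ has asymptotic variance $\sigma_0^2=\{E\phi^2+E(\nu e^2)\}/\{E\chi(W)\}^2$.

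**Corollary 3.1.** *For maximum likelihood,*
$$\sigma^2=\sigma_0^2-\frac{c^\top J^{-1}c+2c^\top J^{-1}b}{\{E\chi(W)\}^2},$$
*where $b=0$ for the average effect and $b=E[F'X\{\mu_1(X)-\mu_0(X)-\tau\}]$ for the effect on the treated.*

Under (R), these are the variances that Abadie and Imbens (2016) obtained after rounding.

**Remark 3.1.** A matched-sample mean of a function $g(O)$ is (2.1) with $Y$ replaced by $(2W-1)g(O)$. By the Cramér–Wold device, finitely many such means are jointly asymptotically normal if each satisfies A3 and A4. The delta method then covers linear regressions fitted on the matched sample.

### 3.2 Sensitivity study

**Theorem 3.2.** *Consider (R) under Conditions A1–A4. Suppose that $(X^\top\theta_0,X^\top v)$ has a bounded density on $\mathbb R^2$, and let $s_n\to0$ with $ns_n\to\infty$. Given $\mathcal G$, and after its conditional mean is subtracted,*
$$\sqrt n\{\hat\tau(\theta_0+s_nv)-\hat\tau(\theta_0)\}$$
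*is asymptotically normal, in probability, with variance $2E\{\nu\operatorname{Var}(Y\mid X,W)\}/\{E\chi(W)\}^2$.*

When this variance is positive, a change of the index as small as $n^{-1}\log n$ moves the estimate by the order of its standard error. Stochastic equicontinuity therefore fails.

## 4 Numerical Studies

The figures in this section are evaluations of Corollary 3.1, not simulations. Take $X=(X_{(1)},X_{(2)},1)$, with $X_{(1)}$ uniform on $[0,1]$ and $X_{(2)}$ an independent symmetric sign. Let $F(U)<1/2$ be logistic, with a nonzero coefficient on $X_{(1)}$ and a zero coefficient on $X_{(2)}$. Let $Y=\beta_WX_{(2)}+\varepsilon$, with independent standard normal noise.

For greedy or optimal pair matching, put $\gamma=EF/E\{F(1-F)\}$. Then
$$E(W)\sigma_0^2=2+\beta_0^2+\beta_1^2,\qquad E(W)\sigma^2=2+(\beta_1-\beta_0)^2+(2-\gamma)\beta_0^2 .$$
The table takes $\gamma=4/3$. Its last column is the limiting coverage of a nominal 95% interval that treats the fitted score as known.

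| $(\beta_0,\beta_1)$ | $E(W)\sigma_0^2$ | $E(W)\sigma^2$ | Coverage |
|---|---|---|---|
| $(1,1)$ | $4$ | $8/3$ | $0.984$ |
| $(1,0)$ | $3$ | $11/3$ | $0.924$ |
| $(1,-1)$ | $4$ | $20/3$ | $0.871$ |

Ignoring the estimation of the score can thus make the interval either too long or too short.

## 5 Discussions

Matching on a fitted index behaves like a one-dimensional procedure, with the correction $c^\top J^{-1}\psi$, whatever the fixed number of covariates. This holds although the matches themselves are highly sensitive to the index.

The results concern one index, bounded covariates and an exact root of (2.2). Without replacement, they require the score to stay below $1/(M+1)$. For $M=1$, Sävje's result shows that this threshold cannot be raised in general; the boundary case is not treated. We also do not treat calipers, or several indices whose number is selected as in Zhu et al. (2015).

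## 6 Appendix

### 6.1 Regularity Conditions

- **A1.** $X$ is bounded and $E(XX^\top)$ is nonsingular. The first coordinate of $X$ has a Lebesgue density given the others, and the first coordinate $\theta_{01}$ of $\theta_0$ is nonzero.
- **A2.** Model (1.1) holds with a twice continuously differentiable $F:\mathbb R\to(0,1)$. The function $\Lambda$ has a continuous positive derivative. For (G) and (O), $\operatorname{ess\,sup}F(U)<1/(M+1)$.
- **A3.** $E(|Y|^{2+\delta}\mid X,W)$ is bounded for some $\delta>0$.
- **A4.** The functions $u\mapsto\bar\mu_\theta(w,u)=E(Y\mid W=w,X^\top\theta=u)$ have versions whose total variation is bounded uniformly for $\theta$ near $\theta_0$.
- **A5.** The functions $\ell(\cdot,w)$ are continuously differentiable, and $\ell(u,1)\ell'(u,0)\ne\ell(u,0)\ell'(u,1)$ for all $u$. Also $E\psi=0$ and $J$ is nonsingular. The estimate $\hat\theta$ is $\mathcal G$-measurable and consistent, and solves (2.2) with probability tending to one.

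**Remark 6.1.** Conditions A1–A4 are of the same kind as those of Abadie and Imbens (2016). All covariates but one may be discrete. The inequality in A5 holds for least squares. It holds for maximum likelihood when $F'>0$, because $\ell(u,0)/\ell(u,1)=-F(u)/\{1-F(u)\}$ has a nonzero derivative. The usual Taylor expansion gives $\hat h=\zeta_n+o_P(1)$, so $\hat h$ is tight.

### 6.2 Proofs of the theorems

Throughout, $n$ is large, $C$ and $\kappa$ denote positive constants that may change, and $\Theta_0$ is a small closed ball around $\theta_0$. Put $\Omega=E\psi\psi^\top$ and $\Sigma=J^{-1}\Omega J^{-\top}$, and let $\mathfrak n_\Sigma$ be the $N(0,\Sigma)$ density.

The first two lemmas adapt known ideas. One is the use of an absolutely continuous component in local limit theorems; see Bally and Caramellino (2016). The other is the passage from the density of an estimating function to that of its root (Skovgaard, 1990).

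**Lemma 6.1.** *Let $S_m(\theta)=m^{-1/2}\sum_{i>n-m}\{\psi_i(\theta)-E\psi_i(\theta)\}$. For large $m$, there is an event $G_m$, determined by $(X_i,W_i)_{i>n-m}$, with $P(G_m^c)\le e^{-\kappa m}$ and the following property. For $\theta\in\Theta_0$, the measure $P(S_m(\theta)\in\cdot\,,G_m)$ has a continuous density $q_{m,\theta}\le C$. Moreover, $q_{m,\theta}\to\mathfrak n_\Omega$ uniformly as $m\to\infty$ and $\theta\to\theta_0$.*

**Proof.** The derivative of $x\ell(x^\top\theta_0,w)$ in the first coordinate of $x$ is
$$(1,0,\dots,0)^\top\ell(u,w)+\theta_{01}\,x\,\ell'(u,w),\qquad u=x^\top\theta_0 .$$
Suppose that $a$ is orthogonal to this vector for $w=0,1$ and all $x$ in the support. The inequality in A5 forces $a^\top x=0$ on the support, so $a=0$. Hence these derivatives are linearly independent at some $p$ support points $(x^{(j)},w^{(j)})$.

Call a block of $p$ observations *regular* if, for every $j$, its $j$th member has $W=w^{(j)}$, has $X$ in a small fixed cube around $x^{(j)}$, and has conditional density in A1 at most $C$. For large $C$, this event has positive probability.

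Fix all coordinates in the block except the $p$ first coordinates. The map from these to the block sum of the $\psi_i(\theta)$ has derivative close to a fixed invertible matrix, on a box and uniformly in $\theta\in\Theta_0$. It is therefore injective, with Jacobian bounded away from zero. Given regularity, the block sum thus has bounded support and a uniformly bounded density. In particular, $\Omega$ is nonsingular.

Let $\varphi_\theta$ be the characteristic function of this conditional law. Then
$$\int|\varphi_\theta|^2\le C,\qquad|\varphi_\theta(t)|\le\exp\{-\kappa\min(|t|^2,1)\}.\tag{6.1}$$
The first bound follows from Plancherel's identity. For the second, write $|\varphi_\theta(t)|=E\cos(t^\top\xi-a)$, with $\xi$ the block sum and $a$ a suitable real number. The part of the support on which $t^\top\xi-a$ is within $\kappa\min(|t|,1)$ of $2\pi\mathbb Z$ has volume $O(\kappa)$. For small $\kappa$ its probability is at most $1/2$, which gives the bound.

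Split the last $m$ observations into $\lfloor m/p\rfloor$ blocks and a remainder. Let $G_m$ be the event that at least half the expected number of blocks are regular. Hoeffding's inequality bounds $P(G_m^c)$. Conditioning on which blocks are regular gives
$$|E\{e^{it^\top S_m(\theta)};G_m\}|\le|\varphi_\theta(t/\sqrt m)|^{\kappa m}.$$
By (6.1), the right side is at most $e^{-\kappa|t|^2}$ for $|t|\le\sqrt m$. Its integral over $|t|>\sqrt m$ is at most $Cm^{p/2}e^{-\kappa m}$. The transform converges pointwise to $e^{-t^\top\Omega t/2}$ by the central limit theorem. Fourier inversion proves the claims. $\square$

**Lemma 6.2.** *Fix $H$. There are $\mathcal G$-measurable events $\mathcal A_n\subset\{|\hat h|\le H\}$ with $P(\{|\hat h|\le H\}\setminus\mathcal A_n)\to0$ such that the following holds. For large $m\le n/2$, $N=n-m$ and Borel sets $B\subset\{|h|\le H\}$,*
$$P(\hat h\in B,\ \mathcal A_n\cap G_m\mid O_1,\dots,O_N)\le\int_B\bar f_{n,m}(h)\,dh,\qquad \bar f_{n,m}\le C(n/m)^{p/2}.$$
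*If $m/n\to\alpha>0$, then $\bar f_{n,m}(h)-\mathfrak n_{\alpha\Sigma}(h-\zeta_N)\to0$ in probability for each such $h$.*

**Proof.** Put $\Psi(h)=n^{-1/2}J^{-1}\sum_{i\le n}\psi_i(\theta_h)$. By the uniform law of large numbers, there are $\delta_n\to0$ such that $\sup_{|h|\le H}\|\nabla\Psi(h)+I\|\le\delta_n$ with probability tending to one. Let $\mathcal A_n$ be the event that this bound holds, $|\hat h|\le H$ and $\Psi(\hat h)=0$.

On $\mathcal A_n$, if $|h|\le H$ and $|\hat h-h|\le r$, then $|\Psi(h)|\le(1+\delta_n)r$. With $\eta=\sqrt{m/n}$, write
$$\Psi(h)=A_N(h)+\eta J^{-1}S_m(\theta_h),$$
where $A_N(h)$ depends only on the first $N$ observations. By Lemma 6.1, the measure in the statement gives each ball centred in $\{|h|\le H\}$ a mass at most $C\eta^{-p}$ times its volume. It is therefore absolutely continuous. Letting $r\to0$ and using Lebesgue's differentiation theorem, its density is almost everywhere at most
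$$\bar f_{n,m}(h)=(1+\delta_n)^p\eta^{-p}|\det J|\;q_{m,\theta_h}\{-JA_N(h)/\eta\}.$$
A Taylor expansion gives $A_N(h)=\zeta_N-h+o_P(1)$. Lemma 6.1 now gives both assertions about $\bar f_{n,m}$. $\square$

**Proof of Theorem 2.1.** Fix $H$ and $\alpha\in(0,1/4)$. Put $m_k=\lceil2^{-k}\alpha n\rceil$, and let $K$ be the first $k$ with $m_k\le n^{1/4}$. Then $m_k\le2m_{k+1}$ and $m_K\ge n^{1/4}/2$. The event $\mathcal B_n=\mathcal A_n\cap\bigcap_{k\le K}G_{m_k}$ differs from $\{|\hat h|\le H\}$ by a set of probability $o(1)$.

For $k<K$, put $d_k=d_{n-m_{k+1},\,n-m_k}$. This function depends only on the first $n-m_{k+1}$ observations. Lemma 6.2 with $m=m_{k+1}$, followed by (P2), gives
$$E\{d_k(\hat h)^{4p};\mathcal B_n\}\le C\Big(\frac n{m_{k+1}}\Big)^{p/2}\int_{|h|\le H}E\,d_k(h)^{4p}\,dh\le C_H\Big(\frac{m_k}n\Big)^{p/2}.$$
Let $N=n-m_0$. Since $\hat h$ and $\mathcal B_n$ are $\mathcal G$-measurable,
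$$E\{|T_{n-m_K}(\hat h)-T_N(\hat h)|;\mathcal B_n\}\le\sum_{k<K}E\{d_k(\hat h);\mathcal B_n\}\le C_H\sum_{k<K}\Big(\frac{m_k}{n}\Big)^{1/8}\le C_H\alpha^{1/8}.\tag{6.2}$$
By (P1), $T_n(\hat h)-T_{n-m_K}(\hat h)\to0$ in probability on $\mathcal B_n$.

Let $g$ be Lipschitz with values in $[0,1]$, and put $t=1-\alpha$. Lemma 6.2 with $m=m_0$, (P3) and bounded convergence give
$$\begin{aligned}
\limsup_n E\{g(T_N(\hat h));\mathcal B_n\}
&\le\int_{|h|\le H}E\{g(\sqrt tZ_1-tc^\top h)\,\mathfrak n_{\alpha\Sigma}(h-\sqrt tZ_2)\}\,dh\\
&\le Eg\{\sqrt tZ_1-tc^\top(\sqrt tZ_2+\sqrt\alpha Z_3)\},
\end{aligned}$$
where $Z_3\sim N(0,\Sigma)$ is independent of $(Z_1,Z_2)$. Combine this with (6.2), let $\alpha\to0$, and then let $H\to\infty$. Since $\hat h$ is tight,
$$\limsup_n Eg(T_n(\hat h))\le Eg(Z_1-c^\top Z_2).$$
Applying the same inequality to $1-g$ completes the proof. $\square$

We turn to matching. Let $\omega^N$ be the vector of weights obtained from the first $N$ units, extended by zeros. Put $U_j^\theta=X_j^\top\theta$, and let $L=C_0\log n$ with $C_0$ large. The exchange arguments in the next proof are standard for assignment problems.

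**Lemma 6.3.** *There is an event $\mathcal E\in\mathcal G$ with $P(\mathcal E^c)\le n^{-8p}$ on which the following hold for all $\theta\in\Theta_0$ and $n/2\le N\le n$.*

*(i) The matching exists, fewer than $L$ units have scores strictly between those of any two matched units, and $\max_j\omega_j^N\le CL$.*

*(ii) $\|\omega^N-\omega^{N-1}\|_1\le CL$. If the scores are distinct, these vectors differ in at most $3M+1$ entries.*

*In addition, $E(\omega_j^N)^r\le C_r$ for every $r$, uniformly in $j$, $N$ and fixed $\theta\in\Theta_0$.*

**Proof.** By Sauer's lemma, there are at most $n^C$ distinct sets $\{i\le N:U_i^\theta\in I\}$ as $N$, $\theta$ and the interval $I$ vary. Condition on the covariates and apply Hoeffding's inequality to each set. With the stated probability, every such set with at least $L$ members contains at least $M$ units from each group. Under (G) and (O), it also contains more than $M$ times as many controls as treated units.

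Almost surely, no $p+1$ units share a score for any $\theta\in\Theta_0$. Otherwise their first coordinates would lie in a subspace of $\mathbb R^{p+1}$ of dimension at most $p$, determined by their other coordinates. Let $\mathcal E$ be the event that all these properties hold. The matchings then exist.

*Part (i).* Under (R), fewer than $M$ units of the group of a match lie strictly between it and its partner. Hence fewer than $L$ units do.

Under (G) and (O), no unused control is strictly closer to a treated unit than one of its matches. Let $I$ be a maximal open interval containing no score of an unused control. Every control in $I$ is used. Its partner also lies in $I$, since otherwise an unused control at an endpoint would be closer. Thus $I$ contains at most $M$ times as many controls as treated units, and so has fewer than $L$ units. The open interval between two matched scores lies in such an $I$.

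In all three schemes, the bound on $\omega_j^N$ follows from this and the bound on ties.

*Part (ii).* Under (R), deleting unit $N$ removes its own matches and reassigns the weight $\omega_N^N$. The change in $\ell^1$ norm is at most $2\omega_N^N+1$. With distinct scores, each replacement lies within $M$ places of unit $N$ in its own group. At most $3M+1$ entries therefore change.

Under (G) and (O), replace each treated unit by $M$ copies that need one control each. It suffices to show that deleting one copy or one control changes the set of used controls in at most two elements.

For (G), run the two procedures side by side. From the deletion onward, one pool of available controls equals the other plus a single element. Each later choice preserves this relation, which proves the claim.

For (O), the symmetric difference of the two matchings consists of alternating paths and cycles. A control used in only one matching is an endpoint of a path. A path that avoids the deleted unit has controls at both ends, so its edges can be exchanged between the matchings. This changes their lexicographic objectives by opposite amounts, which are nonzero because of the tie-breaking rule. One matching would improve, a contradiction. Only the path ending at the deleted unit remains.

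*Moments.* The weights are at most one under (G) and (O). Under (R), $M\omega_j^N$ is at most the number of units between the $M$th neighbours of $j$ in its own group on either side. Given all the $U_i^\theta$, the treatments are independent with probabilities bounded away from zero and one. This number therefore has a uniformly geometric tail. $\square$

For fixed $\theta$, the scores are almost surely distinct. By part (i), each gap between consecutive scores is spanned by matches of total weight at most $CL$. Hence, on $\mathcal E$, for functions $g(w,\cdot)$ of total variation at most $C$,
$$\Big|\sum_{j\le N}\omega_j^Ng(W_j,U_j^\theta)-\sum_{j\le N}\chi(W_j)g(1-W_j,U_j^\theta)\Big|\le CL.\tag{6.3}$$

Call a uniformly bounded family $g_\theta$ *convergent* if $E|g_\theta(W,U^\theta)-g_{\theta_0}(W,U^\theta)|\to0$ as $\theta\to\theta_0$.

**Lemma 6.4.** *Let $\theta=\theta_n\to\theta_0$ and $n/2\le N\le n$.*

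*(i) The law of $(W,U^\theta)$ converges in total variation. The conditional mean of a bounded function of $(X,W)$, given $(W,U^\theta)$ or given $U^\theta$, is convergent.*

*(ii) If $g_\theta$ is convergent and $g=g_{\theta_0}(W,U)$, then $N^{-1}\sum_j(\omega_j^N)^kg_\theta(W_j,U_j^\theta)$ converges in probability to $Eg$, $E(\rho g)$ and $E\{(\rho^2+\nu)g\}$ for $k=0,1,2$, respectively.*

**Proof.** For bounded $G$, the measure $E\{G(X,w);W=w,U^\theta\in du\}$ has a density. Given the last $p-1$ covariates, this density is an affine rescaling of an integrable function, and it depends continuously on $\theta$ in $L^1$. Dominated convergence removes the conditioning. The conditional means in (i) are bounded ratios of such densities, or of their sums over $w$. This proves (i).

By (i), the Cauchy–Schwarz inequality and the moment bounds of Lemma 6.3, it suffices to prove (ii) for a fixed bounded Lipschitz function $g$. The case $k=0$ is the law of large numbers. The case $k=1$ follows from (6.3) and the identity $E\{\chi(W)g(1-W,U)\}=E\{\rho g(W,U)\}$. Under (G) and (O), $\omega_j^2=\omega_j/M$, which settles $k=2$.

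For (R), we recover the spacing calculation of Abadie and Imbens (2006, 2016). Let $f_\theta$ be the density of $(W,V(\theta))$. By (i), $f_\theta\to f_{\theta_0}$ in $L^1$, so these densities are uniformly integrable. Approximating $f_{\theta_0}$ in $L^1$ by continuous functions gives, for each $R$ and $w$,
$$\int_{-R}^R\big|f_\theta(w,V_1(\theta)+y/N)-f_{\theta_0}(w,V_1(\theta_0))\big|\,dy\xrightarrow{P}0.\tag{6.4}$$
Given $(X_1,W_1)$, the points $N(V_j-V_1)$ of the two groups therefore converge on bounded intervals to independent homogeneous Poisson processes. Their intensities are $f_{\theta_0}(w,V_1(\theta_0))$.

Unit 1 is a match for exactly those targets lying between the midpoints to its $M$th own-group neighbours on either side. Thus $M\omega_1^N$ has a mixed Poisson limit with random mean $\rho\Gamma/2$, where $\Gamma$ is Gamma$(2M,1)$. The limit of $\omega_1^N$ has conditional mean $\rho$ and conditional variance $\rho/M+\rho^2/(2M)=\nu$.

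The limits at units 1 and 2 are independent, because their windows are eventually disjoint. By exchangeability and the moment bounds, the average in (ii) has the stated limiting mean and a vanishing variance. $\square$

**Proof of Theorem 3.1.** Put $a_j^N=(2W_j-1)\{\chi(W_j)+\omega_j^N(\theta_h)\}$ for $j\le N$, and $a_j^N=0$ otherwise. Define
$$T_N(h)=n^{-1/2}\sum_{j\le N}\{a_j^NY_j-\tau\chi(W_j)\}.$$
Then $\sqrt n\{\hat\tau(\hat\theta)-\tau\}=T_n(\hat h)/\{n^{-1}\sum_j\chi(W_j)\}$. We verify (P1)–(P3).

Fix $\theta=\theta_h$, and let $\mathcal H$ be generated by $(W_j,U_j^\theta)_{j\le n}$. The weights are $\mathcal H$-measurable. Write
$$e_j=Y_j-\bar\mu_\theta(W_j,U_j^\theta),\qquad D_j=\chi(W_j)\{\bar\mu_\theta(1,U_j^\theta)-\bar\mu_\theta(0,U_j^\theta)-\tau\}.$$
Applying (6.3) to $(2w-1)\bar\mu_\theta(w,u)$ gives the one-dimensional decomposition
$$\sqrt n\,T_N(h)=\sum_{j\le N}D_j+\sum_{j\le N}a_j^Ne_j+B_N.\tag{6.5}$$
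Here $B_N$ is $\mathcal H$-measurable, $|B_N|\le CL$ on $\mathcal E$, and $|B_N|\le Cn$ always.

*The drift.* Let $\pi=F(U)$ and $\pi_\theta=E(\pi\mid U^\theta)$. Conditioning on $U^\theta$ gives
$$E[W\{\bar\mu_\theta(0,U^\theta)-\mu_0(X)\}]=E\Big[\frac{\pi_\theta-\pi}{1-\pi_\theta}\,\mu_0(X)\Big],$$
and there is a symmetric identity for $\mu_1$. Therefore
$$ED_j=-E\Big[(\pi_\theta-\pi)\Big\{\frac{\mu_0(X)}{1-\pi_\theta}+\chi(0)\frac{\mu_1(X)}{\pi_\theta}\Big\}\Big].$$
Expanding $\pi=F\{U^\theta-X^\top(\theta-\theta_0)\}$ yields
$$\pi_\theta-\pi=F'(U^\theta)\{X-E(X\mid U^\theta)\}^\top(\theta-\theta_0)+O(|\theta-\theta_0|^2).$$
By Lemma 6.4(i) and (3.1),
$$ED_j=-c^\top(\theta-\theta_0)+o(|\theta-\theta_0|).\tag{6.6}$$

*Condition (P1).* On $\mathcal E$, Lemma 6.3(ii), A3 and Minkowski's inequality give $d_{n,n-m}(h)\le CmL/\sqrt n$ for all $|h|\le H$. This tends to zero when $m\le n^{1/4}$.

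*Condition (P2).* Put $k=N-N'$, $\Delta=a^N-a^{N'}$ and $\tilde e_j=\mu_{W_j}(X_j)-\bar\mu_\theta(W_j,U_j^\theta)$. By (6.5) and A3,
$$\sqrt n\,d_{N,N'}(h)\le\Big|\sum_{N'<j\le N}D_j\Big|+\Big|\sum_j\Delta_j\tilde e_j\Big|+C\|\Delta\|_2+|B_N|+|B_{N'}|.$$
We bound each term in $L^{4p}$. The first has norm at most $C_H(\sqrt k+k/\sqrt n)$ by (6.6), and the last two have norm at most $CL$.

Given $\mathcal H$, the $\tilde e_j$ are independent, centred and bounded. By Hoeffding's inequality, the norm of the second term is at most a constant times that of $\|\Delta\|_2$.

On $\mathcal E$, the vector $\Delta$ has at most $Ck$ nonzero entries, so $\|\Delta\|_2\le(Ck)^{1/4}\|\Delta\|_4$. The moment bounds of Lemma 6.3 show that $\|\Delta\|_4$ has $L^{4p}$ norm at most $Cn^{1/4}$. Off $\mathcal E$ we have $\|\Delta\|_2\le4n$, which contributes $O(1/n)$.

Altogether, $d_{N,N'}(h)$ has $L^{4p}$ norm at most $C_H(k/n)^{1/4}$. This is (P2).

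*Condition (P3).* Fix $\lambda_0\in\mathbb R$ and $\lambda\in\mathbb R^p$. Put $\xi_j=\lambda^\top J^{-1}\psi_j(\theta_0)$ and $\bar\xi_j=E(\xi_j\mid W_j,U_j^\theta)$. Consider
$$N^{-1/2}\sum_{j\le N}\{\lambda_0(D_j-ED_j)+\bar\xi_j\}+N^{-1/2}\sum_{j\le N}\{\lambda_0a_j^Ne_j+\xi_j-\bar\xi_j\}.$$
The first sum is $\mathcal H$-measurable and has bounded, centred i.i.d. terms. Its variance converges by Lemma 6.4(i), so it is asymptotically normal.

Given $\mathcal H$, the terms of the second sum are independent and centred. Its conditional variance is an average of quadratic polynomials in $\omega_j^N$ with convergent coefficients. By Lemma 6.4(ii), it tends in probability to
$$E\big[\lambda_0(2W-1)\{\chi(W)+\rho\}e+\xi-\bar\xi\big]^2+\lambda_0^2E(\nu e^2),$$
where $\xi$ and $\bar\xi$ are evaluated at $\theta_0$. Lyapunov's condition holds by A3 and the bound $\max_j|a_j^N|\le CL$ on $\mathcal E$.

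Taking conditional characteristic functions shows that the two sums are asymptotically independent and normal. Their limiting variances add to
$$E(\lambda_0\phi+\lambda^\top J^{-1}\psi)^2+\lambda_0^2E(\nu e^2).$$
With (6.5) and (6.6), this proves (P3). The pair $(Z_1,Z_2)$ has the covariance of $(\phi,J^{-1}\psi)$, with $E(\nu e^2)$ added to the variance of $Z_1$. Theorem 2.1 and Slutsky's lemma finish the proof. $\square$

**Proof of Corollary 3.1.** For maximum likelihood, $J=E\psi\psi^\top$ and $\bar\mu_w(U)=E\{\mu_w(X)\mid U\}$. For the average effect, the first term of $\phi$ is orthogonal to $\psi$, and the second gives $E\phi\psi=c$. For the effect on the treated,
$$E\phi\psi=E[F'X\{\mu_1(X)-\bar\mu_0(U)-\tau\}]+E\Big[\frac{F'F}{1-F}X\{\mu_0(X)-\bar\mu_0(U)\}\Big]=b+c.$$
Expanding the square in $\sigma^2$ gives the result. $\square$

**Proof of Theorem 3.2.** Put $\theta_n=\theta_0+s_nv$. Apart from the factor $\{n^{-1}\sum_j\chi(W_j)\}^{-2}$, the conditional variance of the scaled difference is
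$$\frac1n\sum_j\{\omega_j(\theta_n)-\omega_j(\theta_0)\}^2\operatorname{Var}(Y_j\mid X_j,W_j).\tag{6.7}$$
Given $X_1$, consider the windows $\{j:|V_j(\theta)-V_1(\theta)|\le R/n\}$ for $\theta=\theta_0$ and $\theta=\theta_n$. A unit $j\neq1$ in both windows satisfies
$$|(X_j-X_1)^\top\theta_0|\le CR/n,\qquad|(X_j-X_1)^\top v|\le CR/(n|s_n|).$$
This event has probability $O(n^{-2}|s_n|^{-1})=o(1/n)$. By (6.4), the two local configurations therefore converge to independent copies of the Poisson limit in Lemma 6.4.

The windows around units 1 and 2 are eventually disjoint. The second-moment argument of Lemma 6.4 thus shows that (6.7) tends in probability to $2E\{\nu\operatorname{Var}(Y\mid X,W)\}$. Given $\mathcal G$, the centred difference is a sum of independent terms. Lyapunov's condition follows from A3 and Lemma 6.3(i). $\square$
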